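\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{fact}[equation]{Fact}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}^{\infty}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\FIT}{FIT}
\DeclareMathOperator{\CIT}{CIT}
\DeclareMathOperator{\Tr}{Tr}

\title{The word problem in Cremona groups}
\author{Claude}
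\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cornulier asked whether finitely generated subgroups of Cremona groups have a word problem solvable in polynomial time. Using the action on an infinite-dimensional hyperbolic space, we prove that they do in rank two over any field algebraic over a finite field. We prove the same for polynomial automorphisms of the plane in characteristic zero. In every other Cremona group of rank at least two, we exhibit a finitely generated subgroup whose word problem is at least as hard as identity testing for arithmetic formulas.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $K$ be a field. The birational self-maps of $\PP^d_K$ form the Cremona group $\Bir(\PP^d_K)$ of rank $d$. It contains $\PGL(d+1,K)$ and the group $\Aut(\A^d_K)$ of polynomial automorphisms. Its finitely generated subgroups share many properties with linear groups, and we follow this comparison for one algorithmic question.

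\subsection*{The word problem}
The word problem of a finitely generated group asks whether a given word in the generators represents the identity. For a linear group it is solvable in polynomial time, and even in logarithmic space \cite{LZ,Sim}. A product of $n$ generating matrices can be written with polynomially many bits, so one may simply compute it.

Cornulier proved that finitely generated subgroups of Cremona groups have a solvable word problem, and asked whether it is solvable in polynomial time \cite[Section~5]{Cor}. Here one cannot simply multiply, because a product of $n$ generators may have exponential degree. Even a product of degree $1$ may have coefficients with exponentially many digits. We study these two difficulties in turn.

\subsection*{Action on a hyperbolic space}
The plane Cremona group acts on an infinite-dimensional hyperbolic space, and the degree of a map measures how far it moves a base point \cite{Can}. A word thus defines a path in the orbit of this point. In Section~\ref{s:products} we cut the path at the orbit points nearest to the base point, and find that large degrees can always be avoided.

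\begin{maintheorem}\label{t:finite}
Let $K$ be a field, let $g_1,\dots,g_n\in\Bir(\PP^2_K)$ have degree at most $D$, and put $g=g_1\cdots g_n$.
\begin{enumerate}
\item The product can be bracketed so that every intermediate result has degree at most $\max(Dn^2,\deg g)$.
\item There is a deterministic algorithm which, given the $g_i$ and an integer $M$, decides whether $\deg g\le M$ and if so computes $g$. It uses a number of operations in $K$ polynomial in $n$, $D$ and $M$.
\end{enumerate}
In particular, if $K$ is algebraic over a finite field, every finitely generated subgroup of $\Bir(\PP^2_K)$ has a word problem solvable in polynomial time.
\end{maintheorem}

The algorithm is uniform: over $\F_q$ it tests whether $g$ is the identity in time polynomial in $n$, $D$ and $\log q$. The exponent $2$ in (1) is optimal (Example~\ref{e:halphen}). That loops in a Gromov-hyperbolic space can be triangulated by diagonals of logarithmic length is a known principle; see \cite{Gil} for hyperbolic groups. Statement (1) is a sharp form of it for degrees.

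\subsection*{Polynomial automorphisms}
Over other fields one must also control the coefficients. In Section~\ref{s:aut} we do so for the affine plane.

\begin{maintheorem}\label{t:aut}
If $K$ has characteristic zero, every finitely generated subgroup of $\Aut(\A^2_K)$ has a word problem solvable in polynomial time.
\end{maintheorem}

Some of these subgroups are not linear \cite{Mat}, so this does not follow from the case of matrices.

\subsection*{Identity testing}
Let $p$ be $0$ or a prime. We write $\FIT_p$ for the problem of deciding whether an arithmetic formula computes the zero polynomial over $\Z/p\Z$. It has a randomized polynomial-time solution. Finding a deterministic one is a long-standing problem of complexity theory \cite{SY}, which to our knowledge is still open. For $p=0$, such an algorithm would imply that $\mathrm{NEXP}\not\subset\mathrm{P/poly}$ or that the permanent has no formulas of polynomial size \cite{KI}. In Section~\ref{s:hard} we show that Cornulier's question contains this problem in all the cases left by Theorem~\ref{t:finite}.

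\begin{maintheorem}\label{t:hard}
There are polynomial-time many-one reductions
\begin{enumerate}
\item from $\FIT_0$ to the word problem of the group $\Gamma_0\subset\Bir(\PP^2_\Q)$ generated by the permutations of the homogeneous coordinates and the maps
\[(x+1,y),\qquad (2x,y),\qquad (xy,x);\]
\item from $\FIT_p$, for $p$ prime, to the word problem of the group $\Gamma_p\subset\Aut(\A^2_{\F_p(t)})$ generated by
\[(y,x)\quad\text{and}\quad (x+P,y),\quad P\in\{1,\ y,\ ty,\ y^p,\ y^{p+1}\};\]
\item from $\FIT_0$ to the word problem of a finitely generated subgroup of $\Aut(\A^4_\Q)$.
\end{enumerate}
\end{maintheorem}

Taking $t$ as a third coordinate embeds $\Gamma_p$ in $\Aut(\A^3_{\F_p})$. The three theorems therefore give the table below. In it, ``P'' means that all finitely generated subgroups have a polynomial-time word problem. ``Hard'' means that $\FIT_p$, with $p$ the characteristic of $K$, reduces to the word problem of one of them.

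\begin{center}
\small
\begin{tabular}{l|ccc}
 & $K$ algebraic over $\F_p$ & other $K\supset\F_p$ & $K\supset\Q$\\ \hline
$\Bir(\PP^2_K)$ & P & hard & hard\\
$\Bir(\PP^d_K)$, $d\ge3$ & hard & hard & hard\\
$\Aut(\A^2_K)$ & P & hard & P\\
$\Aut(\A^3_K)$ & hard & hard & ?\\
$\Aut(\A^d_K)$, $d\ge4$ & hard & hard & hard
\end{tabular}
\end{center}

We do not answer the question unconditionally in the hard cases, and either answer would resolve an open problem of complexity theory. A positive one would derandomize $\FIT_p$. A negative one would prove $\mathrm P\ne\mathrm{NP}$, because all these word problems lie in $\mathrm{coRP}$ (Proposition~\ref{p:upper}). For the same reason the answer is positive everywhere if $\mathrm P=\mathrm{BPP}$. We do not know on which side $\Aut(\A^3_K)$ falls in characteristic zero.

\section{Preliminaries}

Products of maps are compositions, and generating sets are closed under inversion. Having a polynomial-time word problem does not depend on the finite generating set, and it passes to finitely generated subgroups. An \emph{operation in $K$} is an addition, subtraction, multiplication, division or zero test.

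\subsection{Cremona maps}
An element of $\Bir(\PP^2_K)$ is given by three forms of the same degree without common factor. This degree is the \emph{degree} of the map. We store a map as the list of coefficients of such a triple.

\begin{lemma}\label{l:compose}
The product of two elements of $\Bir(\PP^2_K)$ of degree at most $M$ can be computed with a number of operations in $K$ polynomial in $M$.
\end{lemma}

\begin{proof}
Substituting one triple in the other gives a nonzero triple $F$ of degree at most $M^2$. Let $F'$ be $F$ divided by the gcd of its entries. A triple of forms $H$ satisfies $H_iF_j=H_jF_i$ for all $i,j$ if and only if it is a polynomial multiple of $F'$. These equations are linear in $H$. We solve them in increasing degree, and the first nonzero solution is $F'$ up to a scalar.
\end{proof}

\subsection{The hyperboloid}
We need the following facts about the Picard--Manin space of $\PP^2$ over an algebraic closure of $K$; see \cite{Can} or \cite[Section~1.1]{Lon}. It is a real vector space with a symmetric bilinear form, the intersection form. The class $\ell$ of a line satisfies $\ell\cdot\ell=1$, and the form is negative definite on $\ell^\perp$. The set
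\[\HH=\{c\mid c\cdot c=1,\ c\cdot\ell>0\}\]
is a hyperbolic space, with distance given by $\cosh \operatorname{dist}(c,c')=c\cdot c'$. The group $\Bir(\PP^2_K)$ acts by linear maps $g_\#$ that preserve the form and $\HH$, and
\begin{equation}\label{e:degree}
\ell\cdot g_\#(\ell)=\deg g.
\end{equation}

\subsection{Finitely generated fields}\label{ss:fields}
Let $K_0$ be a finitely generated field of characteristic $p\ge0$. It is a finite extension of the fraction field of a polynomial ring $\Lambda=(\Z/p\Z)[t_1,\dots,t_r]$. Choose a basis $\omega_1=1,\omega_2,\dots,\omega_e$ of this extension. After multiplying $\omega_2,\dots,\omega_e$ by a common denominator of the structure constants, we may assume that
\[\OO=\Lambda\omega_1\oplus\dots\oplus\Lambda\omega_e\]
is a ring. Every element of $K_0$ has the form $a/Q$ with $a\in\OO$ and $Q\in\Lambda\setminus\{0\}$.

\subsection{Formulas and circuits}
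A \emph{formula} is a finite rooted binary tree whose inner vertices are labelled $+$ or $\times$, and whose leaves are labelled by variables or by $0$, $1$, $-1$. It computes a polynomial with integer coefficients. Its \emph{size} is its number of leaves, and we number the variables of a formula of size $s$ among $X_1,\dots,X_s$. Its \emph{depth} is the height of the tree. We use the following theorem of Brent, Kuck and Maruyama.

\begin{prop}[\cite{BKM}]\label{p:brent}
A formula of size $s$ can be transformed in polynomial time into a formula of depth $O(\log s)$ computing the same polynomial.
\end{prop}

A \emph{circuit} is defined in the same way, except that an intermediate result may be used several times. We write $\CIT_p$ for identity testing of circuits over $\Z/p\Z$. This problem lies in $\mathrm{coRP}$ \cite{Sch,IM}: a randomized polynomial-time algorithm accepts every identity and rejects every non-identity with probability at least $1/2$. The following consequence is routine.

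\begin{prop}\label{p:upper}
Let $K$ have characteristic $p\ge0$. The word problem of a finitely generated subgroup of $\Bir(\PP^d_K)$ reduces in polynomial time to $\CIT_p$. In particular it lies in $\mathrm{coRP}$.
\end{prop}

\begin{proof}
Apply Section~\ref{ss:fields} to the field generated by the coefficients of the generators, and represent each generator by a tuple of forms over $\OO$. Given a word of length $n$, let $F$ be the composition of the corresponding tuples, with no common factor removed. It is nonzero because the maps are dominant. The word is trivial if and only if $x_iF_j-x_jF_i=0$ for all $i,j$.

In the basis $(\omega_i)$, this is the vanishing of a bounded number of elements of $\Lambda[x_0,\dots,x_d]$, computed by a circuit of size $O(n)$. Multiplying them by new variables and adding gives a single identity to test.
\end{proof}

\section{Products of plane Cremona maps}\label{s:products}

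In this section we prove Theorem~\ref{t:finite}. We first bound the degrees of certain subwords, and then show that the whole product can be assembled from them.

\subsection{Paths seen from the class of a line}
For $c,c'\in\HH$ put
\[\rho(c,c')=\sqrt{\frac{c\cdot c'}{(c\cdot\ell)(c'\cdot\ell)}}.\]
The next lemma is a variant of the triangle inequality for visual distances; compare \cite{NS}.

\begin{lemma}\label{l:visual}
For $m\ge1$ and $c_0,\dots,c_m\in\HH$ we have
$\rho(c_0,c_m)\le\sum_{k=1}^m\rho(c_{k-1},c_k)$.
\end{lemma}

\begin{proof}
Equip $\ell^\perp$ with the scalar product $\langle u,v\rangle=-u\cdot v$. Write $c_k=(c_k\cdot\ell)(\ell+u_k)$ with $u_k\in\ell^\perp$. Then $|u_k|<1$ and $\rho(c_j,c_k)^2=1-\langle u_j,u_k\rangle$. Let $\varepsilon_0,\dots,\varepsilon_m$ be an orthonormal basis of $\R^{m+1}$, and consider the unit vectors
\[v_k=u_k+\sqrt{1-|u_k|^2}\,\varepsilon_k\in\ell^\perp\oplus\R^{m+1}.\]
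For $j\ne k$ we have $|v_j-v_k|^2=2\rho(c_j,c_k)^2$. The Euclidean triangle inequality concludes.
\end{proof}

Fix $g_1,\dots,g_n$ of degree at most $D$. For $0\le i\le j\le n$ put
\[g_{i,j}=g_{i+1}\cdots g_j,\qquad c_i=(g_{0,i})_\#(\ell),\qquad d_i=c_i\cdot\ell.\]
By \eqref{e:degree} we have $c_i\cdot c_j=\deg g_{i,j}$ and $d_i=\deg g_{0,i}$. We call a pair $(i,j)$ with $i<j$ an \emph{arch} if
\[d_k\ge\max(d_i,d_j)\quad\text{for all }i<k<j.\]
In other words, between $c_i$ and $c_j$ the path stays at least as far from $\ell$ as both endpoints. Every pair $(i,i+1)$ is an arch.

\begin{prop}\label{p:arch}
If $(i,j)$ is an arch, then $\deg g_{i,j}\le D(j-i)^2$.
\end{prop}

\begin{proof}
For $i<k\le j$ we have $d_{k-1}\ge d_i$, $d_k\ge d_j$ and $c_{k-1}\cdot c_k\le D$. Lemma~\ref{l:visual} gives
\[\sqrt{\frac{\deg g_{i,j}}{d_id_j}}\le\sum_{k=i+1}^j\sqrt{\frac{D}{d_{k-1}d_k}}\le(j-i)\sqrt{\frac{D}{d_id_j}}.\qedhere\]
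\end{proof}

\subsection{Bracketing}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
(1) Let $(i,j)$ be an arch with $j-i\ge2$. Among the indices $i<k<j$, choose one with $d_k$ minimal. Then $(i,k)$ and $(k,j)$ are arches. By induction, $g_{i,j}$ can be bracketed so that every intermediate result comes from an arch. By Proposition~\ref{p:arch} all these results have degree at most $Dn^2$.

Now put $i_0=0$. As long as $i_a<n$, let $i_{a+1}$ be an index $k\in\{i_a+1,\dots,n\}$ with $d_k$ minimal. We obtain $0=i_0<\dots<i_b=n$ with
\[1=d_{i_0}\le d_{i_1}\le\dots\le d_{i_b}=\deg g,\]
and each $(i_a,i_{a+1})$ is an arch. Bracket each $g_{i_a,i_{a+1}}$ as above, and multiply these maps from left to right. The new intermediate results are the maps $g_{0,i_a}$, of degree $d_{i_a}\le\deg g$.

(2) The numbers $d_i$ are not known in advance, so we look for a bracketing by dynamic programming. Put $T=\max(Dn^2,M)$. We fill a table indexed by the pairs $i<j$, in order of increasing $j-i$. The cell $(j-1,j)$ receives $g_j$. For $j-i\ge2$, if there is a $k$ such that the cells $(i,k)$ and $(k,j)$ are both filled, we compute $g_{i,j}=g_{i,k}g_{k,j}$ by Lemma~\ref{l:compose}. We store it if its degree is at most $T$. In all other cases the cell stays empty.

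This requires at most $n^2$ products of maps of degree at most $T$. A filled cell $(i,j)$ always contains $g_{i,j}$. If $\deg g\le M$, every cell used by the bracketing of (1) gets filled, and in particular $(0,n)$. So either $(0,n)$ is empty and $\deg g>M$, or it contains $g$.

For the last assertion, the coefficients of finitely many generators lie in a finite field. We apply (2) with $M=1$.
\end{proof}

\begin{ex}\label{e:halphen}
The translations along a general pencil of cubics contain a subgroup $\Z^2\subset\Bir(\PP^2_\C)$ in which the element $v$ has degree comparable to $1+|v|^2$; see \cite{Giz}. Let $a,b$ be a basis and consider the trivial word $a^kb^ka^{-k}b^{-k}$, of length $n=4k$. Every bracketing uses a subword of length between $n/3$ and $2n/3$. Such a subword represents a vector of $\ell^1$-norm at least $k$, so its degree is at least a constant multiple of $n^2$.
\end{ex}

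\section{Polynomial automorphisms in characteristic zero}\label{s:aut}

In this section $K$ has characteristic zero. Let $A$ be the affine group of the plane. Let $J$ be the group of triangular automorphisms
\[(\lambda x+P(y),\ \nu y+\xi),\qquad\lambda\nu\ne0,\]
and let $J_D$ be its subgroup defined by $\deg P\le D$. Put $B=A\cap J=J_1$. By the theorem of Jung and van der Kulk \cite{vdK}, $\Aut(\A^2_K)$ is the amalgamated product $A*_BJ$.

To prove Theorem~\ref{t:aut} we may therefore enlarge the group so that it is generated by a finite set $S\subset A\cup J_D$, for some $D\ge2$. Let $K_0$ be the field generated by the coefficients of the elements of $S$. We keep the notation of Section~\ref{ss:fields}. All constants may depend on these choices.

\subsection{Sizes}
For $P=\sum c_\alpha t^\alpha\in\Lambda=\Z[t_1,\dots,t_r]$ put $\|P\|=\sum|c_\alpha|2^{|\alpha|}$. For $a=\sum P_i\omega_i\in\OO$ put $\|a\|=\sum\|P_i\|$. Then $\|ab\|\le C\|a\|\|b\|$ for a constant $C$. The \emph{size} of $z\in K_0$ is the least integer $s\ge1$ such that
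\[z=a/Q,\qquad a\in\OO,\quad Q\in\Lambda\setminus\{0\},\quad\|a\|,\|Q\|\le2^s.\]
The size of a polynomial map is the largest size of its coefficients.

A fixed integer polynomial, evaluated at elements of size at most $s$, has a value of size $O(s)$. The coordinates in the basis $(\omega_i)$ of an element of size $s$ are quotients of polynomials of degree at most $s$ with coefficients bounded by $2^s$. Since $r$ is fixed, their reduced forms have polynomially many bits, and field operations on them take time polynomial in $s$; see \cite{GG}.

\begin{lemma}\label{l:root}
Fix $k$. If $z\in K_0$ is a root of a nonzero polynomial of degree at most $k$ whose coefficients have size at most $s$, then $z$ has size $O(s)$.
\end{lemma}

\begin{proof}
Clear denominators, and let $b\in\OO$ be the leading coefficient. By the Cayley--Hamilton theorem, the norm of $b$ equals $bb^*$ for some $b^*\in\OO$ whose coordinates are fixed polynomials over $\Lambda$ in those of $b$. After multiplying by $b^*$ we have
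\[Qz^m+a_1z^{m-1}+\dots+a_m=0,\]
with $Q\in\Lambda\setminus\{0\}$, $a_i\in\OO$ and $\|Q\|,\|a_i\|\le2^{O(s)}$. So $w=Qz$ is a root of a monic polynomial over $\OO$ whose coefficients satisfy the same bound. In particular $w$ is integral over $\Lambda$, and the traces $T_i=\Tr(w\omega_i)$ lie in $\Lambda$.

Let $\tau\in\C^r$ have all its coordinates of modulus $4$. For $P\in\Lambda$ we have $|P(\tau)|\le\|P\|^2$. Evaluation at $\tau$ extends to a homomorphism to $\C$ from the integral closure of $\Lambda$ in $\overline{K_0}$. It sends the conjugates of the $\omega_i$ to numbers bounded independently of $\tau$. Hence it sends the conjugates of $w$ to roots of monic polynomials with coefficients bounded by $2^{O(s)}$. It follows that $|T_i(\tau)|\le2^{O(s)}$.

By Cauchy's estimate, the coefficient of $t^\alpha$ in $T_i$ is at most $2^{O(s)}4^{-|\alpha|}$ in absolute value, so $\|T_i\|\le2^{O(s)}$. Finally $z=Q^{-1}\sum T_i\omega_i^\vee$, where $(\omega_i^\vee)$ is the dual basis for the trace form.
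\end{proof}

\begin{lemma}\label{l:system}
Fix a finite system $\mathcal S(Z,X)=0$ of polynomial equations with integer coefficients, in two tuples of variables. Let $z$ be a tuple of elements of $K_0$ of size at most $s$. If $\mathcal S(z,X)=0$ has finitely many solutions over $\overline{K_0}$, then its solutions over $K_0$ have coordinates of size $O(s)$.
\end{lemma}

\begin{proof}
By quantifier elimination, the projection of the zero set of $\mathcal S$ to the coordinates $(Z,X_j)$ is described by a fixed Boolean combination of equations $R_l(Z,X_j)=0$ with integer coefficients. Let $x$ be a solution of $\mathcal S(z,X)=0$. Suppose that $x_j$ is not a root of any nonzero polynomial $R_l(z,X_j)$. Then all but finitely many elements of $\overline{K_0}$ satisfy exactly the same equations $R_l(z,X_j)=0$ as $x_j$, and the system has infinitely many solutions. So $x_j$ is such a root, and Lemma~\ref{l:root} applies.
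\end{proof}

\subsection{Long conjugations}
The next lemma says that long paths in the Bass--Serre tree of $A*_BJ$ have finite stabilizers. This goes back to Lamy \cite{Lam}. We include a proof, valid over any field of characteristic zero.

\begin{lemma}\label{l:rigid}
Let $p_1,p_3,p_5\in A\setminus B$ and $p_2,p_4\in J\setminus B$. The group $U$ of the elements $b_0\in B$ such that
\[b_i=(p_1\cdots p_i)^{-1}b_0(p_1\cdots p_i)\in B\qquad(1\le i\le5)\]
is finite.
\end{lemma}

\begin{proof}
The map $\chi$ sending $(\lambda x+P(y),\nu y+\xi)$ to $(\lambda,\nu)$ is a homomorphism on $J$. We study a relation $bp=pb'$ with $b,b'\in B$ and $\chi(b)=(\alpha,\delta)$.

\begin{fact}\label{f:affine}
If $p\in A\setminus B$, the linear parts of $b$ and $b'$ are diagonalizable, and $\chi(b')=(\delta,\alpha)$.
\end{fact}

Indeed, the linear part of $b$ has two independent eigenvectors: $(1,0)$ and its image under the linear part of $p$. Their eigenvalues are the first entries of $\chi(b)$ and $\chi(b')$.

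\begin{fact}\label{f:triangular}
If $p\in J\setminus B$ has degree $m\ge2$, then $\chi(b')=\chi(b)$ and $\alpha=\delta^m$. If moreover $b$ and $b'$ are translations, both are parallel to $(1,0)$.
\end{fact}

To see this, write $p=(\lambda x+P(y),\nu y+\xi)$. The equality $\chi(b')=\chi(b)$ holds because $\chi$ has abelian image. Comparing the coefficients of $y^m$ in the first components of $bp$ and $pb'$ gives $\alpha=\delta^m$. If $b$ and $b'$ are translations with second coordinates $\varepsilon$ and $\varepsilon'$, then $P(y+\varepsilon')-P(y)$ is constant and $\varepsilon=\nu\varepsilon'$. In characteristic zero this forces $\varepsilon'=\varepsilon=0$.

Let $m$ and $m'$ be the degrees of $p_2$ and $p_4$, and put $\chi(b_2)=(\alpha,\delta)$. The two facts give $\alpha=\delta^m$ and $\delta=\alpha^{m'}$. So the homomorphism $b_0\mapsto\chi(b_2)$ has finite image on $U$.

Let $b_0$ be in its kernel. Then $\chi(b_i)=(1,1)$ for all $i$. By Fact~\ref{f:affine}, applied to $p_1$, $p_3$ and $p_5$, all the $b_i$ are translations. By Fact~\ref{f:triangular}, $b_2$ and $b_3$ are parallel to $(1,0)$. They are conjugate by $p_3$, which does not preserve this direction. Hence they are trivial, and so is $b_0$.
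\end{proof}

\subsection{Reduction of a word}
Start with a nonempty word over $S$. As long as two adjacent terms both lie in $A$, or both lie in $J_D$, replace them by their product. Every term that occurs is the product of a subword and lies in $A\cup J_D$. The process ends with a \emph{reduced sequence}: either a single term, or terms lying alternately in $A\setminus B$ and $J\setminus B$.

We use the normal form theorem for amalgamated products \cite{Ser}. Two reduced sequences with the same product have the same length, and their corresponding partial products lie in the same left coset of $B$. In particular a word is trivial if and only if its reduced sequence is the single term $\mathrm{id}$.

Let $h(n)$ be the largest size of an element of $A\cup J_D$ which is a product of at most $n$ elements of $S$.

\begin{prop}\label{p:height}
There is a constant $C$ such that $h(n)\le C\,h(\lceil n/2\rceil)$ for all $n\ge2$. Hence $h$ is bounded by a polynomial.
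\end{prop}

\begin{proof}
Put $s=h(\lceil n/2\rceil)$. Let $H$ be $A$ or $J_D$, and let $g\in H$ be given by a word of length between $2$ and $n$. Cut the word into two nonempty words $u$ and $v$ of length at most $\lceil n/2\rceil$. Reduce $u$ to $(p_1,\dots,p_k)$ and $v^{-1}$ to $(q_1,\dots,q_l)$. Then all the $p_i^{\pm1}$ and $q_j^{\pm1}$ have size at most $s$, and
\[g\,q_1\cdots q_l=p_1\cdots p_k.\]
If $l\le7$, then $k\le8$. So $g$ is a product of at most $15$ maps of degree at most $D$ and size at most $s$, and it has size $O(s)$.

Suppose that $l\ge8$. One of the three sequences
\[(g,q_1,q_2,\dots,q_l),\qquad(gq_1,q_2,\dots,q_l),\qquad(gq_1q_2,q_3,\dots,q_l)\]
is reduced. By the normal form theorem, $k=l+\eta$ for some $\eta\in\{1,0,-1\}$, and $X=g$ is a solution of
\begin{equation}\label{e:system}
X\in H,\qquad(p_1\cdots p_{j+\eta})^{-1}\,X\,q_1\cdots q_j\in B\quad(2\le j\le8).
\end{equation}
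Take as unknowns the coefficients of $X$ and the inverse of its Jacobian determinant. Take as parameters the coefficients of the maps $p_i^{-1}$ and $q_j$ that appear. An automorphism lies in $B$ exactly when certain of its coefficients vanish. So \eqref{e:system} is a system as in Lemma~\ref{l:system}, and this system depends only on $D$, $H$ and $\eta$.

Let $X$ be any solution over $\overline{K_0}$. Then
\[(q_1\cdots q_j)^{-1}\,g^{-1}X\,(q_1\cdots q_j)\in B\qquad(2\le j\le8).\]
Five consecutive terms among $q_3,\dots,q_8$ satisfy the hypothesis of Lemma~\ref{l:rigid}. That lemma, applied over $\overline{K_0}$, leaves finitely many possibilities for $X$. By Lemma~\ref{l:system}, $g$ has size $O(s)$.

This proves the inequality. It gives $h(2^a)\le C^ah(1)$ for all $a$, and $h$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:aut}]
Reducing a word of length $n$ takes at most $n-1$ multiplications in $A$ or $J_D$. All the maps involved have size at most $h(n)$, which is polynomial in $n$ by Proposition~\ref{p:height}.
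\end{proof}

\begin{rmk}
In characteristic $p>0$ the last part of Fact~\ref{f:triangular} fails for $P(y)=y^p$. The group $\Gamma_p$ exploits this failure.
\end{rmk}

\section{Groups that evaluate formulas}\label{s:hard}

We now prove Theorem~\ref{t:hard}. In each case we turn a formula into a word representing a translation $(x+a,y)$, where $a$ vanishes exactly when the formula vanishes at one well-chosen point. The coordinates of this point are too large to be written down, but short words produce them.

\subsection{Testing at a single point}
The following lemma is a form of Kronecker's substitution. Its first part is used in the same way in \cite{ABKM}.

\begin{lemma}\label{l:kronecker}
Let $P\in\Z[X_1,\dots,X_s]$ be computed by a formula of size $s$. Let $N_1,\dots,N_s$ be integers with $N_1\ge s$ and $N_{i+1}\ge(s+1)N_i$.
\begin{enumerate}
\item We have $P=0$ if and only if $P(2^{N_1},\dots,2^{N_s})=0$.
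\item Let $a_1,\dots,a_s$ be polynomials over a field $k$, in any number of variables, with $\deg a_i=N_i$. Then $P=0$ in $k[X_1,\dots,X_s]$ if and only if $P(a_1,\dots,a_s)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the formula, $\deg P\le s$ and the absolute values of the coefficients of $P$ sum to at most $2^{s-1}$. Give the monomial $X^\alpha$ the weight $\sum\alpha_iN_i$. Consider two distinct monomials of degree at most $s$, and let $j$ be the last index at which their exponents differ. Their weights differ by at least $N_1$ if $j=1$, and by at least $N_j-sN_{j-1}\ge N_{j-1}$ otherwise. So they differ by at least $s$.

Suppose that $P\ne0$, and let $w$ be the largest weight of its monomials. In (1), the corresponding term has absolute value at least $2^w$, while the others sum to at most $2^{s-1}2^{w-s}<2^w$. In (2), it is the only term of degree $w$, and the others have smaller degree.
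\end{proof}

\subsection{Monomial maps}
We combine two known constructions. Monomial maps distort diagonal matrices exponentially; see \cite{CC}. Elementary $3\times3$ matrices evaluate formulas, as Ben-Or and Cleve showed \cite{BC}. The second construction also relates identity testing to the \emph{compressed} word problem of $\mathrm{SL}(3,\Z)$ \cite{Loh}. Our words are not compressed.

\begin{proof}[Proof of Theorem~\ref{t:hard}(1)]
Use the affine coordinates $(x,y)=(x_0/x_2,x_1/x_2)$. For $i\ne j$ let $E_{ij}(a)\in\PGL(3,\Q)$ be the elementary matrix with entry $a$ in position $(i,j)$. Thus $E_{02}(a)=(x+a,y)$.

Put $\mu=(xy,x)$. Then $\mu\circ(ax,by)\circ\mu^{-1}=(abx,ay)$. Let $F_0=0$, $F_1=1,\dots$ be the Fibonacci numbers. By induction,
\[\mu^{k-1}\circ(2x,y)\circ\mu^{1-k}=(2^{F_k}x,\ 2^{F_{k-1}}y)\qquad(k\ge1).\]
Conjugating $(x+1,y)$ by this map gives $E_{02}(2^{F_k})$. After a further conjugation by a permutation, we have words of length $O(k)$ for all the $E_{ij}(2^{F_k})$.

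Let a formula of size $s$ compute $P$. Since $F_{k+2}\ge2F_k$, the numbers $N_i=F_{2si}$ satisfy the hypothesis of Lemma~\ref{l:kronecker}. By Proposition~\ref{p:brent} we may replace the formula by one of depth $\delta=O(\log s)$ computing $P$. Give $X_i$ the value $2^{N_i}$. For the value $a$ of any leaf, we have words of length $O(s^2)$ for all the $E_{ij}(a)$. We go up the tree using
\[E_{ij}(a+b)=E_{ij}(a)E_{ij}(b),\qquad E_{ij}(ab)=E_{ik}(a)E_{kj}(b)E_{ik}(a)^{-1}E_{kj}(b)^{-1},\]
where $\{i,j,k\}=\{0,1,2\}$. In polynomial time this produces a word of length $O(4^\delta s^2)$ representing
\[\bigl(x+P(2^{N_1},\dots,2^{N_s}),\ y\bigr).\]
By Lemma~\ref{l:kronecker} the word is trivial if and only if $P=0$.
\end{proof}

\subsection{Triangular maps}
Let $R$ be a commutative ring. For $P\in R[y]$ and $a\in R$ put
\[e_P=(x+P(y),y),\qquad\Delta_aP=P(y+a)-P(y).\]
If $W=(x+a',y+a)$ is any translation with second coordinate $a$, then
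\begin{equation}\label{e:difference}
W^{-1}e_PWe_P^{-1}=e_{\Delta_aP}.
\end{equation}
By a \emph{word for} $a\in R$ we mean a word representing $e_a=(x+a,y)$. Conjugating it by $\iota=(y,x)$ gives $(x,y+a)$, which can serve as $W$ in \eqref{e:difference}. Words for $a$ and $b$ also give words for $a\pm b$.

The next proof uses a H\'enon map which normalizes the translations in characteristic $p$. Such maps are studied in \cite{CGL}.

\begin{proof}[Proof of Theorem~\ref{t:hard}(2)]
Take $R=\F_p[t]$. Put $\kappa=t^p-t$ and $a*b=\kappa^2(ab)^p$.

\begin{fact}\label{f:product}
From words of length at most $L\ge1$ for $a$ and $b$, one obtains a word of length $O(L)$ for $a*b$.
\end{fact}

Indeed, \eqref{e:difference} gives words of length $O(L)$ for
\[\Delta_a(ty)=ta\qquad\text{and}\qquad\beta(a,b)=\Delta_a\Delta_b(y^{p+1})=ab^p+a^pb.\]
Hence it gives one for $m(a,b)=\beta(a,tb)-t\beta(a,b)=\kappa ab^p$. Finally $a*b=m(m(1,a),b)$.

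\begin{fact}\label{f:inputs}
For each $k\ge1$ one can write a word of length $O(k)$ for a polynomial $a_k\in\F_p[t]$ of degree $p^k$.
\end{fact}

The map $\varphi=e_{y^p}\iota=(y+x^p,x)$ is additive. So it conjugates the translation by a vector $v$ to the translation by $\varphi(v)$. We have $\varphi^{k+1}(t,0)=(a_{k+1},a_k)$, where
\[a_{-1}=0,\qquad a_0=t,\qquad a_{k+1}=a_k^p+a_{k-1}.\]
Clearly $\deg a_k=p^k$. There is a word for $t=\Delta_1(ty)$. Now apply \eqref{e:difference} with $W=\varphi^{k+1}e_t\varphi^{-k-1}$ and $P=y$.

Let a formula of size $s$ compute $P$. Replace it by one of depth $\delta=O(\log s)$, and give $X_i$ the value $a_{si}$. The degrees $N_i=p^{si}$ satisfy the hypothesis of Lemma~\ref{l:kronecker}. Define nonzero elements of $R$ by $\gamma_0=1$ and $\gamma_{j+1}=\gamma_j*\gamma_j$.

By induction on $j$ we build, for each formula of depth at most $j$ and value $f$, a word for $\gamma_jf^{p^j}$. For $j=0$ we use Fact~\ref{f:inputs} and the generator $e_1$. For the inductive step, put $u=\gamma_jf_1^{p^j}$ and $v=\gamma_jf_2^{p^j}$. Then
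\[u*v=\gamma_{j+1}(f_1f_2)^{p^{j+1}},\qquad\gamma_j*(u+v)=\gamma_{j+1}(f_1+f_2)^{p^{j+1}}.\]
The word for $\gamma_j$ is the one attached to the formula $1$, and a leaf is treated as its product with $1$. By Fact~\ref{f:product} each step multiplies lengths by at most a constant $C$.

We thus obtain in polynomial time a word of length $O(C^\delta s^2)$ for
\[\gamma_\delta\,P(a_s,a_{2s},\dots,a_{s^2})^{p^\delta}.\]
By Lemma~\ref{l:kronecker} it is trivial if and only if $P=0$ over $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}(3)]
Take $R=\Q[u,v]$, and view $\iota$ and the $e_P$ as automorphisms of $\A^4_\Q$ with coordinates $(x,y,u,v)$. Consider the group generated by
\[\iota,\qquad e_1,\qquad e_u,\qquad e_{y^2/2},\qquad\psi=(x,y,v+u^2,u).\]
The word $\psi^{-k}e_u\psi^k$ is a word for $a_k=u\circ\psi^k$, which has degree $2^k$. Since $\Delta_a\Delta_b(y^2/2)=ab$, formula \eqref{e:difference} turns words of length at most $L$ for $a$ and $b$ into a word of length $O(L)$ for $ab$.

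Let a formula of size $s$ compute $P$, and replace it by one of depth $O(\log s)$. Going up the tree, we obtain in polynomial time a word for $P(a_s,a_{2s},\dots,a_{s^2})$. By Lemma~\ref{l:kronecker} it is trivial if and only if $P=0$.
\end{proof}

\end{document}
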